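\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\RN}{\mathcal{R}_N}
\newcommand{\Cq}{\mathcal{C}_q}
\begin{document}
\title{Attainable Heat Flows for Coupled Linear Langevin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The stationary heat flows attainable by coupled linear Langevin equations with given diagonal stiffnesses are determined exactly for any number of reservoirs, for both non-reciprocal and reciprocal couplings. The attainable matrices of heat conductances are determined for up to four reservoirs. For a general number of reservoirs, their recognition is proved to be undecidable.
\end{abstract}
\maketitle

Linear Langevin equations with several temperatures are basic models of heat conduction and of small heat engines~\cite{Gardiner,Sekimoto}. Sakaguchi gave the Gaussian stationary state and the reciprocal heat flows explicitly for two variables, and found in a three-variable example that the flows are linear in the temperature differences~\cite{Sakaguchi}. Formulas for the flows of a given network of any size are known~\cite{Freitas}. Wu {\it et al.} recently derived such formulas for overdamped networks, and bounded the response of a fixed network as the temperatures vary~\cite{Wu}. Several restrictions valid for all couplings are also known: positivity of the conductances~\cite{Martinez}, two-terminal sum-rule bounds~\cite{Taylor}, and entropic bounds~\cite{Dechant}. For a linear engine with two variables, the efficiency at maximum power has the Curzon-Ahlborn value~\cite{Park,Curzon}. In this note, we determine the whole set of heat flows that can be produced by varying the couplings. Statement (I) below gives this set for non-reciprocal couplings, and statement (II) gives it for reciprocal couplings. Statement (III) treats the matrix of conductances, which fixes the flows at all temperatures at once. Its possible values have a simple description for up to four reservoirs, but no algorithm recognizes them in general.

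We study
\begin{equation}
\frac{dx}{dt}=-Bx+\xi(t),\qquad \langle\xi(t)\xi(t')^{\tp}\rangle=2T\delta(t-t'),\qquad T=\sum_{a=1}^N T_a\Pi_a. \label{model}
\end{equation}
Each of the finitely many components of $x$ is attached to one of $N$ reservoirs with temperatures $T_a>0$, and $\Pi_a$ projects on the components attached to reservoir $a$. The system is called stable if all eigenvalues of $B$ have positive real parts, and reciprocal if $B=B^{\tp}$. A stable system has the stationary distribution~\cite{Gardiner}
\begin{equation}
P\propto e^{-x^{\tp}C^{-1}x/2},\qquad C=2\int_0^\infty e^{-Bt}Te^{-B^{\tp}t}dt,\qquad BC+CB^{\tp}=2T. \label{lyap}
\end{equation}
The heat flow into reservoir $a$ is the Stratonovich average $Q_a=-\langle(\Pi_aBx)\circ\dot x\rangle$~\cite{Sekimoto}. Conversion to It\^o form gives the known expression~\cite{Wu}
\begin{equation}
Q_a=\langle|\Pi_aBx|^2\rangle-k_aT_a=\sum_bM_{ab}T_b-k_aT_a,\qquad M_{ab}=2\int_0^\infty\|\Pi_aBe^{-Bt}\Pi_b\|^2dt, \label{heat}
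\end{equation}
where $\|\cdot\|$ is the Frobenius norm and $k_a=\Tr\Pi_aB$. We call $k_a$ the stiffness at reservoir $a$. Multiplying $B$ by a positive constant multiplies all flows by that constant, so a scale has to be fixed. We fix the numbers $k_a>0$, leave everything else in $B$ free, and write
\[
\theta_a=T_a+Q_a/k_a .
\]

For two variables, let $B_{11}=k_1$, $B_{22}=k_2$, $B_{12}=-b$, and $B_{21}=-c$. By Eq.~(\ref{lyap}), $BC-T$ is antisymmetric. The symmetry of $BCB^{\tp}$ fixes its upper entry as $\Omega=(cT_1-bT_2)/(k_1+k_2)$. Hence
\begin{equation}
Q_1=-b\Omega,\qquad Q_2=c\Omega,\qquad Q_1\theta_2+Q_2\theta_1=\Omega^2\,\frac{k_1+k_2}{k_1k_2}\det B. \label{two}
\end{equation}
Away from equilibrium, stability is therefore a Clausius inequality at the temperatures $\theta_a$. This turns out to be the only restriction for every $N$.

\medskip
\noindent{\bf (I)} {\it Let $N\ge2$, and let $k_a>0$ and $T_a>0$ be given. A vector $Q$ is the heat flow of a stable system (\ref{model}) with these stiffnesses if and only if either $Q=0$ or
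\begin{equation}
\theta_a>0\ \text{ for all } a\qquad\text{and}\qquad \sum_a\frac{Q_a}{T_a+Q_a/k_a}>0. \label{claus}
\end{equation}
Every such $Q$ is realized with exactly one variable per reservoir.}
\medskip

The necessity of Eq.~(\ref{claus}) is a form of the Cauchy-Schwarz bound of Dechant and Sasa~\cite{Dechant}, and the new part is the converse. To see the necessity, note that $k_a\theta_a=\|\Pi_aBC^{1/2}\|^2>0$ and
\[
k_a^2=\bigl[\Tr(\Pi_aBC^{1/2})(\Pi_aC^{-1/2})^{\tp}\bigr]^2\le k_a\theta_a\Tr\Pi_aC^{-1}.
\]
Equation (\ref{lyap}) gives $\Tr B=\Tr TC^{-1}$. Thus $\sum_ak_a\ge\sum_ak_aT_a/\theta_a$, which is the same as $\sum_aQ_a/\theta_a\ge0$. Equality requires $\Pi_aBC=\theta_a\Pi_a$ for every $a$. Then Eq.~(\ref{lyap}) gives $\theta_a=T_a$, so that $Q=0$.

For the converse, $Q=0$ is realized by a diagonal $B$. Suppose that Eq.~(\ref{claus}) holds. The substitution $x_a\to x_a/\sqrt{T_a}$ preserves $k_a$ and divides $Q_a$ and $\theta_a$ by $T_a$, so we may assume $T_a=1$. We must produce the mean square forces $h_a=k_a\theta_a$, given that $\sum_ak_a^2/h_a<\sum_ak_a$. Put $\eta_1=-\eta_2=\eta$ and $\eta_a=0$ for $a>2$, and define
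\[
p_a=\frac{k_a^2+\eta_a^2}{h_a},\qquad \zeta_a=k_a-p_a+i\eta_a.
\]
There is a unique $\eta>0$ with $\sum_ap_a=\sum_ak_a$, and for this value $\sum_a\zeta_a=0$. Define complex numbers
\[
s_1=\sqrt{p_1}\,\frac{\zeta_1}{|\zeta_1|},\qquad s_a=\sqrt{p_a}\quad(a\ge2),\qquad d_a=\frac{\zeta_a}{s_a},\qquad f_a=s_a+d_a.
\]
They satisfy ${\rm Re}(d_a\bar s_a)=k_a-p_a$ and $|d_a|^2=h_a-2k_a+p_a$. It follows that
\begin{equation}
{\rm Re}(f_a\bar s_a)=k_a,\qquad |f_a|^2=h_a,\qquad \sum_a{\rm Re}(d_a\bar s_a)=0,\qquad \sum_ad_as_a=0. \label{vec}
\end{equation}
Regard these numbers as vectors in $\mathbb R^2$, and let $U$ and $V$ be the $N\times2$ matrices with rows $f_a$ and $s_a$. The last two relations in Eq.~(\ref{vec}) say that the trace and the traceless part of $\sum_a(d_as_a^{\tp}+s_ad_a^{\tp})$ vanish. Therefore $R=V^{\tp}U$ obeys
\begin{equation}
R+R^{\tp}=2V^{\tp}V. \label{R}
\end{equation}
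The right side is positive definite, because $s_2$ is real and nonzero while $s_1$ is not real. The eigenvalues of $R$ thus have positive real parts. For $\epsilon>0$, the matrix $B_\epsilon=UV^{\tp}+\epsilon$ is then stable and has diagonal entries $k_a+\epsilon$. Since $UR^{-1}V^{\tp}$ is the projection on the range of $U$ along the kernel of $V^{\tp}$,
\[
B_\epsilon e^{-B_\epsilon t}=U(R+\epsilon)e^{-(R+\epsilon)t}R^{-1}V^{\tp}+\epsilon e^{-\epsilon t}(1-UR^{-1}V^{\tp}).
\]
As $\epsilon\to0$, this converges in $L^2(0,\infty)$ to $Ue^{-Rt}V^{\tp}$. By Eqs.~(\ref{heat}) and (\ref{R}), the mean square force on $x_a$ tends to
\[
2\int_0^\infty f_a^{\tp}e^{-Rt}V^{\tp}Ve^{-R^{\tp}t}f_a\,dt=|f_a|^2=h_a.
\]
The construction is continuous in $(k,h)$, and the convergence is locally uniform. To remove the error, apply it to $(k_a-\epsilon,h'_a)$, with $h'$ in a small closed ball around $h$. The diagonal of $B_\epsilon$ is now exactly $k$. Its vector $\Phi_\epsilon(h')$ of mean square forces is continuous in $h'$ and tends uniformly to $h'$. For small $\epsilon$, the map $h'\mapsto h+h'-\Phi_\epsilon(h')$ sends the ball into itself. Brouwer's theorem gives a point with $\Phi_\epsilon(h')=h$, which proves (I).

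Sharp performance limits follow at once. The largest output power and the largest cooling rate of reservoir $a$ are
\begin{equation}
\sup\Bigl(-\sum_aQ_a\Bigr)=\sum_ak_aT_a-\frac{(\sum_ak_a\sqrt{T_a})^2}{\sum_ak_a},\qquad
\sup(-Q_a)=k_aT_a\Bigl(1-\frac{k_a}{\sum_bk_b}\Bigr). \label{power}
\end{equation}
The first follows from $(\sum_ak_a\theta_a)(\sum_ak_aT_a/\theta_a)\ge(\sum_ak_a\sqrt{T_a})^2$, with equality for $\theta_a\propto\sqrt{T_a}$. For $N=2$ this choice gives the Curzon-Ahlborn efficiency, as in Ref.~\cite{Park}. The second follows from $k_aT_a/\theta_a<\sum_bk_b$, and is approached when the other $\theta_b$ are large.

We now turn to reciprocal couplings. Here we allow any positive semidefinite $B$, so that unpinned springs are included. The null directions diffuse freely, while the forces and the heat flows are stationary. If $\beta_\mu$ are the positive eigenvalues of $B$, Eq.~(\ref{heat}) reads, in an eigenbasis,
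\begin{equation}
M_{ab}=\sum_{\mu,\nu}\frac{2\beta_\mu\beta_\nu}{\beta_\mu+\beta_\nu}(\Pi_a)_{\mu\nu}(\Pi_b)_{\mu\nu}. \label{spec}
\end{equation}
This is also the limit of the values for the stable systems $B+\epsilon$.

Our necessary conditions will hold for the larger class of passive systems,
\begin{equation}
\frac{dz}{dt}=Az+\sum_a\xi_a(t),\qquad A=J-\Gamma,\qquad\Gamma=\sum_a\Gamma_a,\qquad\langle\xi_a(t)\xi_b(t')^{\tp}\rangle=2\delta_{ab}T_a\Gamma_a\delta(t-t'). \label{passive}
\end{equation}
Here $|z|^2/2$ is the energy, $J$ is antisymmetric, each $\Gamma_a$ is positive semidefinite, and $e^{At}\to0$. A reciprocal system (\ref{model}) has this form on the range of $B$, with $z=B^{1/2}x$, $J=0$, and $\Gamma_a=B^{1/2}\Pi_aB^{1/2}$. Damped harmonic networks with masses $m_i$ and friction constants $\gamma_i$ also have this form, even in a magnetic field. We set $k_a=\Tr\Gamma_a$. This agrees with the earlier definition, and for a network with inertia it is the sum of $\gamma_i/m_i$ over the coordinates attached to reservoir $a$.

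Let $C_a\ge0$ solve $AC_a+C_aA^{\tp}=-2\Gamma_a$. Then $\sum_aC_a=1$, the covariance of $z$ is $C_z=\sum_aT_aC_a$, and
\begin{equation}
Q_a=\Tr\Gamma_a(C_z-T_a)=\sum_bM_{ab}(T_b-T_a),\qquad M_{ab}=\Tr\Gamma_aC_b\ge0,\qquad\sum_bM_{ab}=k_a. \label{cond}
\end{equation}
For a reciprocal system (\ref{model}), this $M$ is the matrix (\ref{spec}). Its off-diagonal entries are the heat conductances. The reciprocal example of Ref.~\cite{Sakaguchi} has eigenvalues $1,4,4$, and Eq.~(\ref{spec}) gives the conductance $(1+4-16/5)/9=0.2$ found there.

\medskip
\noindent{\bf (II)} {\it Let $k_a>0$ and $T_a>0$ be given. A vector $Q$ is the heat flow of a passive system with these $k_a$ if and only if there are numbers $g_{ab}=g_{ba}\ge0$ $(a\ne b)$ such that
\begin{equation}
Q_a=\sum_{b\ne a}g_{ab}(T_b-T_a),\qquad \sum_{a<b}g_{ab}(\phi_a+\phi_b)^2\le\sum_ak_a\phi_a^2\quad\text{for all }\phi\in\mathbb R^N. \label{region}
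\end{equation}
Every such $Q$ is realized by a reciprocal system (\ref{model}) made of uncoupled blocks of at most two variables. For any real weights $\lambda_a$, put $c_{ab}=(\lambda_a-\lambda_b)(T_b-T_a)$. Then
\begin{equation}
\max\sum_a\lambda_aQ_a=\min\Bigl\{\sum_ak_a\phi_a^2:\ \phi_a+\phi_b\ge\sqrt{c_{ab}}\ \text{ whenever }c_{ab}>0\Bigr\}. \label{dual}
\end{equation}}
\medskip

The $g_{ab}$ need not be the conductances of the original system. To construct them, we diagonalize the solution of the Lyapunov equation, as in Personick's theory of estimation~\cite{Personick}. We then split each mode into pairs, a device used for optimal signals by Rayo and Segal~\cite{Rayo}.

Let $e_\mu$ be orthonormal eigenvectors of $C_z$ with eigenvalues $y_\mu$, and let $w_{a\mu}=e_\mu^{\tp}\Gamma_ae_\mu\ge0$. The matrix $J$ drops out of the diagonal elements of the Lyapunov equation in this basis. Thus
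\begin{equation}
\sum_aw_{a\mu}(y_\mu-T_a)=0,\qquad Q_a=\sum_\mu w_{a\mu}(y_\mu-T_a),\qquad k_a=\sum_\mu w_{a\mu}. \label{modes}
\end{equation}
Fix $\mu$ and omit it from the notation. By the first relation,
\[
H=\sum_{T_a<y}w_a(y-T_a)=\sum_{T_b>y}w_b(T_b-y).
\]
If $H=0$, the mode carries no heat and we assign it $g=0$. Otherwise, for $T_a<y<T_b$ put
\[
g_{ab}=g_{ba}=\frac{w_a(y-T_a)\,w_b(T_b-y)}{H\,(T_b-T_a)},
\]
and put $g_{ab}=0$ for the remaining pairs. Then $\sum_bg_{ab}(T_b-T_a)=w_a(y-T_a)$ for every $a$. The Cauchy-Schwarz inequality
\[
\frac{(\phi_a+\phi_b)^2}{T_b-T_a}\le\frac{\phi_a^2}{y-T_a}+\frac{\phi_b^2}{T_b-y}
\]
gives $\sum_{a<b}g_{ab}(\phi_a+\phi_b)^2\le\sum_aw_a\phi_a^2$. Summation over the modes proves Eq.~(\ref{region}).

Conversely, let $g$ satisfy Eq.~(\ref{region}), and consider the graph of pairs with $g_{ab}>0$. An isolated vertex $a$ is given one uncoupled variable of stiffness $k_a$. On every other connected component, the Perron-Frobenius theorem gives $\phi_a>0$ and $\rho>0$ with
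\begin{equation}
\sum_{b\ne a}g_{ab}(\phi_a+\phi_b)=\rho k_a\phi_a. \label{PF}
\end{equation}
Multiplying by $\phi_a$, summing, and using Eq.~(\ref{region}), we find $\rho\le1$. For each edge, attach one variable to $a$ and one to $b$, with the block
\[
\begin{pmatrix}k_{ab}&-\sqrt{\rho k_{ab}k_{ba}}\\-\sqrt{\rho k_{ab}k_{ba}}&k_{ba}\end{pmatrix},\qquad k_{ab}=\frac{g_{ab}(\phi_a+\phi_b)}{\rho\phi_a}.
\]
This block is positive semidefinite. It is stable if the inequality in Eq.~(\ref{region}) is strict for all $\phi\ne0$. By Eq.~(\ref{two}), its conductance is $\rho k_{ab}k_{ba}/(k_{ab}+k_{ba})=g_{ab}$, and Eq.~(\ref{PF}) gives $\sum_bk_{ab}=k_a$. These blocks realize $Q$.

Finally, every $\phi$ admissible in Eq.~(\ref{dual}) satisfies
\[
\sum_a\lambda_aQ_a=\sum_{a<b}g_{ab}c_{ab}\le\sum_{a<b}g_{ab}(\phi_a+\phi_b)^2\le\sum_ak_a\phi_a^2.
\]
At the minimizer, write the nonnegative Lagrange multipliers as $2g_{ab}\sqrt{c_{ab}}$, with $g_{ab}=0$ unless the pair has an active constraint. The stationarity condition is Eq.~(\ref{PF}) with $\rho=1$, and it shows that $\phi_a>0$ at every nonisolated vertex. The block construction therefore realizes this $g$, and both inequalities become equalities. This proves (II).

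As an example, take the values $k_a=3$ and $(T_1,T_2,T_3)=(1,2,4)$ of Ref.~\cite{Sakaguchi}, where the hottest reservoir supplies heat at rate $1$. For $\lambda=(0,0,-1)$, the minimizer in Eq.~(\ref{dual}) is $\phi_3=(\sqrt3+\sqrt2)/3$, $\phi_1=\sqrt3-\phi_3$, and $\phi_2=\sqrt2-\phi_3$. The largest rate over passive networks of all sizes is therefore $10-2\sqrt6\simeq5.10$. With non-reciprocal couplings, the supremum of the output power is $10-6\sqrt2\simeq1.51$.

At fixed temperatures, then, two-variable blocks reproduce every passive network. The situation changes if the flows are prescribed for all temperatures, that is, if $M$ is prescribed. Let $\RN$ be the set of matrices $M$ of reciprocal systems (\ref{model}), with any finite number of variables (possibly none) at each reservoir. Recall that a set is semialgebraic if it is described by a finite Boolean combination of polynomial inequalities.

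\medskip
\noindent{\bf (III)} {\it (a) Every $M\in\RN$ is symmetric, positive semidefinite, and entrywise nonnegative. These conditions are sufficient for $N\le4$, and are insufficient for every $N\ge5$.

(b) For $N\ge8$, neither $\RN$ nor its closure is semialgebraic. For $N\ge10$, $\RN$ is not closed.

(c) No algorithm decides, given $N$ and a rational matrix $M$, whether $M\in\RN$. The same holds for the closure of $\RN$, and for the subset realized by stable systems. Nor is there an algorithm that approximates, to any requested accuracy, the infimum of a given rational linear function on $\RN$ at given total stiffness $\sum_ak_a$.

These statements remain true if $\RN$ is enlarged to the set of matrices $(M+M^{\tp})/2$ of all passive systems.}
\medskip

For three or four reservoirs, (a) says that conductances $M_{ab}\ge0$ can be realized with stiffnesses $k_a$ exactly when
\[
\sum_{a<b}M_{ab}(\phi_a-\phi_b)^2\le\sum_ak_a\phi_a^2\quad\text{for all }\phi.
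\]
This differs from the inequality in Eq.~(\ref{region}) by a sign.

The proof rests on an identity that expresses conductances as overlaps of power spectra. For a passive system, let $G=(i\omega-A)^{-1}$ and $X_a(\omega)=2\Gamma^{1/2}G\Gamma_aG^\dagger\Gamma^{1/2}$. These matrices are positive semidefinite, and we claim that
\begin{equation}
\frac{M_{ab}+M_{ba}}{2}=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\Tr X_a(\omega)X_b(\omega). \label{gram}
\end{equation}
Indeed, the Lyapunov equation gives $2G\Gamma_aG^\dagger=GC_a+C_aG^\dagger$. Hence $X_a$ is the Fourier transform of the function equal to $\Gamma^{1/2}e^{At}C_a\Gamma^{1/2}$ at $t>0$ and to its transpose at $-t$. By Parseval's identity, the right side of Eq.~(\ref{gram}) is
\[
2\int_0^\infty\Tr\bigl(\Gamma C_ae^{A^{\tp}t}\Gamma e^{At}C_b\bigr)dt=\Tr\Gamma C_aC_b,
\]
where we used $A+A^{\tp}=-2\Gamma$. On the other hand, multiplying the Lyapunov equation for $C_a$ by $C_b$ and taking the trace gives
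\[
2M_{ab}=2\Tr\Gamma C_aC_b-\Tr J(C_aC_b-C_bC_a).
\]
The first term is symmetric in $a,b$ and the second is antisymmetric. This proves Eq.~(\ref{gram}). Below, all restrictions on $M$ come from Eq.~(\ref{gram}), and all constructions use reciprocal systems (\ref{model}). The last sentence of (III) therefore needs no separate proof.

Placing two systems side by side adds their matrices, and rescaling time rescales $M$. Thus $\RN$ is a convex cone. If $B$ is $\beta$ times an orthogonal projection, Eq.~(\ref{heat}) reduces to
\begin{equation}
M_{ab}=\|\Pi_aB\Pi_b\|^2/\beta. \label{proj}
\end{equation}
Given a nonzero vector $v$ with nonnegative entries, take one variable per reservoir and $B_{ab}=\sqrt{v_av_b}\,\sum_cv_c$. Equation (\ref{proj}) gives $M=vv^{\tp}$, so $\RN$ contains all sums of such matrices. For $N\le4$, every positive semidefinite matrix with nonnegative entries is such a sum~\cite{Maxfield}. Equation (\ref{gram}) gives the necessity of the conditions in (a) for all $N$.

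For $N=5$ we use the five-cycle obstruction known for Gram matrices of positive matrices~\cite{Frenkel,Laurent}. With indices modulo five, let $M_{aa}=1$, $M_{a,a\pm1}=3/5$, and $M_{a,a\pm2}=0$. Its eigenvalues $1+(6/5)\cos(2\pi j/5)$ are positive. Suppose that it has the form (\ref{gram}), and let $S_a(\omega)$ project on the range of $X_a(\omega)$. The zero entries force $S_{a-1}S_{a+1}=0$. Therefore
\[
\sum_a\Tr X_aX_{a+1}=\sum_a\Tr(X_aS_{a+1})^\dagger(S_aX_{a+1})\le\frac12\sum_a\bigl(\|X_aS_{a+1}\|^2+\|X_aS_{a-1}\|^2\bigr)\le\frac12\sum_a\|X_a\|^2.
\]
Integration gives $3\le5/2$, a contradiction. Here and below, larger $N$ is treated by adding zero rows and columns. This proves (a).

To prove (b) and (c), we show that these classical conductance matrices contain a set of quantum correlations as an affine section. Consider tables $p(i,j|u,v)\ge0$, with $1\le u,v\le r$, $1\le i,j\le m$, and $\sum_{i,j}p(i,j|u,v)=1$. The convex set $\Cq$ consists of the tables $\langle\psi|E^u_i\otimes F^v_j|\psi\rangle$. Here $\psi$ is a unit vector in a finite-dimensional tensor product, and $E^u_i,F^v_j\ge0$ satisfy $\sum_iE^u_i=1$ and $\sum_jF^v_j=1$. A table is synchronous if $p(i,j|u,u)=0$ for $i\ne j$. We use four known results.
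\begin{itemize}
\item[(F1)] A synchronous table in the closure of $\Cq$ equals $\tau(E^u_iE^v_j)$, where $\tau$ is a tracial state of a $C^*$-algebra and the $E^u_i$ are projections with $\sum_iE^u_i=1$. The synchronous tables in $\Cq$ are exactly those of this form with a finite-dimensional algebra (Ref.~\cite{Paulsen}, Theorem 5.5 and Corollary 5.6).
\item[(F2)] For $1<\alpha<2$, four orthogonal projections on a nonzero Hilbert space can sum to $\alpha$ times the identity only if $\alpha=2-2/l$ for an integer $l\ge3$. Each such value occurs in finite dimension~\cite{Kruglyak,Gao}.
\item[(F3)] For $r=5$ and $m=2$, the set of synchronous tables in $\Cq$ is not closed~\cite{Dykema}.
\item[(F4)] From a Turing machine one can compute $r$, $m$, and a set $L$ of quadruples $(i,j,u,v)$ with the following property. If the machine halts, some synchronous table in $\Cq$ vanishes on $L$. Otherwise, no table in the closure of $\Cq$ vanishes on $L$. This is the theorem ${\rm MIP}^*={\rm RE}$~\cite{Ji} (see also Ref.~\cite{Mastel}, Theorem 3.2), with $L$ the losing outcomes for the question pairs of positive probability.
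\end{itemize}
We regard a table as a matrix with row index $(u,i)$ and column index $(v,j)$, so that there are $N=rm$ reservoirs. We claim that, for synchronous $p$,
\begin{equation}
p\in\RN\iff p\in\Cq,\qquad\qquad p\in\overline{\RN}\ \Longrightarrow\ p\in\overline{\Cq}. \label{slice}
\end{equation}

First let $p\in\Cq$. By (F1) and the convexity of $\RN$, it suffices to treat $p=D^{-1}\Tr E^u_iE^v_j$ with $D\times D$ projections. We may take them real, since regarding $\mathbb C^D$ as $\mathbb R^{2D}$ preserves these normalized traces. Take $r$ vectors $x^{(1)},\dots,x^{(r)}\in\mathbb R^D$ as variables, with the potential
\[
\frac12x^{\tp}Bx=\frac{r}{2D}\bigl|x^{(1)}+\dots+x^{(r)}\bigr|^2.
\]
For $x^{(u)}$, use orthonormal coordinates that diagonalize $E^u_1,\dots,E^u_m$. Attach the coordinates in the range of $E^u_i$ to reservoir $(u,i)$. Then $B$ is $r^2/D$ times an orthogonal projection, and Eq.~(\ref{proj}) gives $M_{ui,vj}=D^{-1}\|E^u_iE^v_j\|^2=p(i,j|u,v)$.

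For the other implications, we adapt the passage from Gram matrices to correlations of Ref.~\cite{Sikora}. Take a sequence of systems whose matrices tend to $p$. Their dimensions may be unbounded. For each system put $W_u(\omega)=\sum_iX_{ui}(\omega)$. By Eq.~(\ref{gram}) and the normalization of $p$,
\[
\int\frac{d\omega}{2\pi}\|W_u-W_v\|^2\longrightarrow1+1-2=0.
\]
Let $W=W_1+\sum_u|W_u-W_1|$, where $|Y|=(Y^2)^{1/2}$. Then $W-W_u$ is positive semidefinite, and its $L^2$ norm tends to zero. Add $W-W_u$ to $X_{u1}$ for each $u$. The integrals (\ref{gram}) of the modified matrices still tend to $p$, and now $\sum_iX_{ui}=W$ for every $u$. On the range of $W(\omega)$, the matrices $E^u_i=W^{-1/2}X_{ui}W^{-1/2}$ are positive semidefinite and sum over $i$ to the identity. Moreover,
\[
\Tr X_{ui}X_{vj}=\Tr WE^u_iWE^v_j=\langle\psi|E^u_i\otimes(E^v_j)^{\tp}|\psi\rangle,\qquad\psi=\sum_{\mu,\nu}W_{\mu\nu}\,e_\mu\otimes e_\nu,
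\]
in any orthonormal basis of that range. The integrand is therefore $\|W\|^2$ times a table in $\Cq$. For each system, the dimension of these tables is bounded independently of $\omega$. Tables of bounded dimension form a compact set, whose convex hull is a compact subset of $\Cq$. The integral is thus a table in $\Cq$ multiplied by $\int\|W\|^2d\omega/2\pi$, and this factor tends to one. Hence $p\in\overline{\Cq}$. If a single system realizes $p$, all the $W_u$ coincide, no modification is needed, and $p\in\Cq$. This proves Eq.~(\ref{slice}).

Equation (\ref{slice}) and (F3) show that $\RN$ is not closed for $N\ge10$. For the rest of (b), we use (F2) in the way that Gao, Ji, and Liu did for quantum correlations~\cite{Gao}. Let $r=4$ and $m=2$. Consider the set of $\alpha\in(1,2)$ for which some synchronous $p\in\RN$ satisfies
\[
\sum_{u,v}p(1,1|u,v)-2\alpha\sum_up(1,1|u,u)+\alpha^2=0.
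\]
By Eq.~(\ref{slice}) and (F1), the left side is $\tau[(\sum_uE^u_1-\alpha)^2]$. Since $\tau$ is tracial, it vanishes exactly when $\sum_uE^u_1=\alpha$ in the Gelfand-Naimark-Segal representation of $\tau$. By (F2) and Eq.~(\ref{slice}), the set in question is $\{2-2/l:l\ge3\}$. The same set results if $\RN$ is replaced by its closure. If either were semialgebraic, the Tarski-Seidenberg theorem would make this set a finite union of points and intervals. This proves (b).

For (c), take $r$, $m$, and $L$ from (F4). Write $\sigma_{uv}=\sum_{i,j}M_{ui,vj}$, and define the linear function
\[
\Lambda(M)=\sum_{(i,j,u,v)\in L}M_{ui,vj}+\sum_u\sum_{i\ne j}M_{ui,uj}+\sum_{u<v}(\sigma_{uu}+\sigma_{vv}-2\sigma_{uv}).
\]
By (a), every term is nonnegative on $\overline{\RN}$. Let $\Lambda_*$ be its infimum on $\RN$ at total stiffness $\sum_{a,b}M_{ab}=r^2$. If the machine halts, (F4) and Eq.~(\ref{slice}) give $\Lambda_*=0$. Conversely, if $\Lambda_*=0$, compactness gives a normalized $M\in\overline{\RN}$ with $\Lambda(M)=0$. The positive semidefinite matrix $\sigma$ is then the Gram matrix of $r$ equal vectors, so $\sigma_{uv}=1$. Thus $M$ is a synchronous table that vanishes on $L$. By Eq.~(\ref{slice}) and (F4), the machine halts.

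Consequently, $\Lambda_*>0$ exactly for the machines that do not halt. An algorithm approximating $\Lambda_*$ to arbitrary accuracy would detect this in finite time. Running it alongside the machine would decide the halting problem, so no such algorithm exists.

It remains to show that a membership test would provide such an algorithm. The matrices of stable systems form a convex dense subset of $\RN$, by Eq.~(\ref{spec}). The three convex sets in (c) therefore have the same interior and the same closure. A symmetric, diagonally dominant matrix with nonnegative entries is a sum of matrices $vv^{\tp}$, where each $v$ has nonnegative entries and at most two of them are nonzero. Hence every symmetric, strictly diagonally dominant matrix with positive entries lies in the interior of $\RN$.

Fix a rational $\epsilon>0$. For any normalized $M\in\RN$, choose a symmetric $\Delta$ such that all entries of $M+\Delta$ are multiples of $\epsilon$, with
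\[
\epsilon\le\Delta_{ab}<2\epsilon\quad(a\ne b),\qquad 2N\epsilon\le\Delta_{aa}<(2N+1)\epsilon.
\]
Then $\Delta$, and hence $M+\Delta$, is an interior point. The sum of the entries of $M+\Delta$ lies between $r^2$ and $r^2+4N^2\epsilon$. Now list the finitely many nonnegative symmetric matrices on this grid whose entry sum lies in that interval. Keep those accepted by the membership test, rescale them to entry sum $r^2$, and take the least value of $\Lambda$. The result lies between $\Lambda_*$ and $\Lambda_*+4N^2\epsilon\,\ell$, where $\ell$ is the largest absolute value of a coefficient of $\Lambda$. This would approximate $\Lambda_*$ to any accuracy, which is impossible. The proof of (III) is complete. A related use of (F4) for a classical problem, the capacity of Gaussian communication networks, appears in Ref.~\cite{Capacity}.

In summary, Eqs.~(\ref{claus}) and (\ref{region}) describe all heat flows attainable at given temperatures and stiffnesses, for any number of reservoirs. The conductance matrices are described by positivity for up to four reservoirs, have no finite polynomial description from eight reservoirs on, and cannot be recognized by an algorithm in general. The realizations in (II) and (III) may use several variables per reservoir. For reciprocal systems restricted to one variable per reservoir, we have proved only the necessity of the conditions in (II) and (III)(a).

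\end{document}
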